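\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\un}{\underline{n}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
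\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Cartan subalgebras of finite Lie algebras]{The order of a finite Lie algebra is the sum of the orders of its Cartan subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the 1960s, Steinberg counted the maximal tori of a reductive group over a finite field. For a classical simple Lie algebra, his formula says that the orders of the Cartan subalgebras add up to the order of the algebra. We prove that in characteristic $p>5$ this identity holds for every finite Lie algebra, restricted or not, although its Cartan subalgebras may have different dimensions. It follows that the M\"obius number of the subalgebra lattice of a non-solvable finite Lie algebra is zero. For restricted Lie algebras the method also counts the rational points of the nilpotent variety. For the minimal $p$-envelope of the Zassenhaus algebra we obtain a closed formula.
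\end{abstract}

\maketitle

\section{Introduction}
Let $\F$ be a finite field with $q$ elements and characteristic $p$, and let $k$ be its algebraic closure. For a finite dimensional restricted Lie algebra $\fg$ over $\F$, denote by $\cN(\fg)$ the set of its nilpotent elements. These are the rational points of the nilpotent variety of $\fg\otimes k$, whose components have codimension $r$, the largest dimension of a torus in $\fg\otimes k$ \cite[Theorem~4.2]{P03}. Premet \cite{P90} conjectured that this variety is irreducible. By the Lang--Weil estimates, his conjecture predicts that $|\cN(\fg)|$ is asymptotic to $q^{\dim\fg-r}$ as the field grows. This power of $q$ is the exact answer for matrix algebras \cite{FH58}, for Lie algebras of reductive groups \cite{Sp80} and for the Jacobson--Witt algebras \cite{Sk14}. Chen \cite{C17} proved irreducibility for the minimal $p$-envelope $W(1;n)_p$ of the Zassenhaus algebra. We shall see that for this algebra the exact answer is different.

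In the reductive case the count of nilpotent elements has a companion. Steinberg \cite{St68} showed that a connected reductive $\F$-group of dimension $d$ and rank $r$ has $q^{d-r}$ maximal tori defined over $\F$. The Lie algebra of each of them has $q^r$ elements, so together they account for exactly $q^d$ elements. In this form the statement makes sense for an arbitrary finite Lie algebra. Recall that a \textit{Cartan subalgebra} is a nilpotent subalgebra equal to its own normaliser. Our main result is as follows.

\begin{thm}\label{main}
Let $p>5$, and let $\fL$ be any finite dimensional Lie algebra over $\F$. Then
\[
\sum_{\fh}|\fh|=|\fL|,
\]
where $\fh$ runs over all Cartan subalgebras of $\fL$.
\end{thm}

No $p$-map, bilinear form or group of automorphisms is assumed. The Cartan subalgebras of $\fL$ need not have the same dimension, and they need not come from maximal tori of a $p$-envelope. The classical arguments for their mere existence require $q\geq\dim\fL$, or solvability, or a $p$-map; see \cite{B67,SF88}. The theorem has the following consequence for the lattice of all subalgebras.

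\begin{cor}\label{mob}
Let $p>5$ and suppose that $\fL$ is not solvable. Then the M\"obius function of the lattice of subalgebras satisfies $\mu(0,\fL)=0$. In particular, for every $n$ the number of $n$-tuples generating $\fL$ is divisible by $q^n$.
\end{cor}

The analogues for finite groups are false: the alternating group $A_5$ has no self-normalising nilpotent subgroup, and its M\"obius number is $-60$.

On the way to Theorem~\ref{main} we count the nilpotent elements of restricted Lie algebras.

\begin{thm}\label{nil}
Let $p>5$, and let $\fg$ be a finite dimensional restricted Lie algebra over $\F$. Then $|\cN(\fg)|=\sum_\fh|\cN(\fh)|$, summed over the Cartan subalgebras of $\fg$. Hence $|\cN(\fg)|\geq q^{\dim\fg-r}$, with equality if and only if every maximal torus of $\fg$ has dimension $r$. Moreover,
\[
|\cN(W(1;n)_p)|=q^{p^n-1}+(n-1)(q-1)q^{p^n-3}.
\]
\end{thm}

The paper is arranged as follows. Section~2 collects facts on tori, divided power algebras and simple Lie algebras. In Section~3 we deduce the results above from the vanishing of a M\"obius sum over tori. This vanishing is analogous to the theorems of Webb \cite{W87} and Jackowski--McClure \cite{JM92} on elementary abelian $p$-subgroups. For a simple algebra of Cartan type we average over the differential forms defining it, which turns the sum into one over semilinear maps. Most terms then cancel because a Steinberg module has no fixed vectors. The proof uses the classification of simple Lie algebras. For $p=5$ only the Melikian algebras are left untreated, and we do not settle Theorem~\ref{main} for $p\leq5$.

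\section{Preliminaries}
From now on $p>5$. Lie algebras are finite dimensional and defined over $\F$ unless we say otherwise, and modules over restricted Lie algebras are restricted. We write $\one(P)$ for $1$ if $P$ is true and for $0$ if it is false.

\subsection{}\label{2.1}
Let $\fg$ be a restricted Lie algebra, and let $x_s$ denote the semisimple part of $x\in\fg$. A subalgebra $K$ is \textit{nil} if its elements are nilpotent. By Engel's theorem its $p$-closure $K_p$ is then nil as well. A torus $\ft$ acts semisimply on every module $M$, so $M\mapsto M^\ft$ is exact and
\[
\rho_\ft(M):=|M^\ft|/|M|
\]
is multiplicative in short exact sequences. A torus $\ft\subseteq\fg$ is maximal if and only if $\fg^\ft/\ft$ is nil. The Cartan subalgebras of $\fg$ are the centralisers of the maximal tori, and a maximal torus is the set of semisimple elements of its centraliser \cite[Ch.~2]{SF88}.

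The subtori of a torus $\ft$ form a modular lattice. Let $\mu(\ft)$ be its M\"obius number, so that $\sum_{\ft'\subseteq\ft}\mu(\ft')=\one(\ft=0)$. Weisner's theorem gives $\sum_{\ft'+\fz=\ft}\mu(\ft')=0$ for every nonzero subtorus $\fz$. Crapo's complementation theorem \cite{Cr66} gives
\begin{equation}\label{crapo}
\mu(\ft)=\mu(\ft_0)\sum_{\ft=\ft'\oplus\ft_0}\mu(\ft')
\end{equation}
for every subtorus $\ft_0$. Hence for a restricted subalgebra $\fb\subseteq\fg$ and any function $F$ on the tori of $\fg$,
\begin{equation}\label{split}
\sum_{\ft\subseteq\fg}\mu(\ft)F(\ft)=\sum_{\ft'\cap\fb=0}\mu(\ft')\sum_{\ft_0\subseteq\fb^{\ft'}}\mu(\ft_0)F(\ft'+\ft_0).
\end{equation}
All these sums are over tori and include the zero torus. Put
\[
\delta(\fg):=\sum_{\ft\subseteq\fg}\mu(\ft)\rho_\ft(\fg).
\]
If $J$ is a restricted ideal with $\fg/J$ nil, then every torus lies in $J$ and acts trivially on $\fg/J$, so $\delta(\fg)=\delta(J)$.

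Suppose that $\fg$ is a restricted Lie algebra over a larger finite field $\F'$. The sum of $\mu(\ft)$ over the $\F$-tori with a given $\F'$-span is the M\"obius number of that span over $\F'$, since both satisfy the same recursion. So $\delta(\fg)$, and any similar sum whose terms involve only $\F'\ft$, may be computed over either field.

\begin{lem}\label{lift}
Let $\fn$ be a nil restricted ideal of $\fg$ and $\bar\ft$ a torus of $\fg/\fn$. Then $\sum\rho_\ft(\fg)=\rho_{\bar\ft}(\fg/\fn)$, where $\ft$ runs over the tori of $\fg$ with image $\bar\ft$.
\end{lem}
\begin{proof}
Let $Z$ be the centre of $\fn\neq0$. Either the $p$-map vanishes on $Z$, or $Z^{[p]}$ is nonzero and central in $\fg$. In both cases $\fn$ contains a nonzero abelian ideal of $\fg$ with zero $p$-map. By induction we may assume that $\fn$ is such an ideal. The restricted cohomology of a torus vanishes in positive degrees, so the lifts of $\bar\ft$ form a torsor under $\fn/\fn^{\bar\ft}$. Their number is therefore $\rho_{\bar\ft}(\fn)^{-1}$.
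\end{proof}

\subsection{}\label{2.2}
Let $\cO=\cO(m;\un)$ be the divided power algebra in $x_1,\dots,x_m$, with maximal ideal $\fm$, and put $N=n_1+\dots+n_m$. It is a truncated polynomial algebra in the $N$ elements $y_{ij}=x_i^{(p^j)}$, $0\leq j<n_i$. Put $\fd=\Der\cO$ and $V=\fd/\fm\fd=(\fm/\fm^2)^*$, and let $\bar x\in V$ denote the image of $x\in\fd$. The $p$-closure of $W=W(m;\un)=\sum\cO\del_i$ in $\fd$ is
\[
\fw=W\oplus\bigoplus_{1\leq j<n_i}\F\del_i^{p^j},\qquad [\fw,\fw]\subseteq W.
\]
The images $e_{ij}$ of the $\del_i^{p^j}$ form a basis of $V$. Let $V_1$ be the image of $W$. The subalgebra $W_0=\fm W=\fw\cap\fm\fd$ is restricted and acts on $V=\fw/W_0$ by maps into $V_1$. We call its action on $V_1$ the \textit{linear part}. The kernel $W_1$ of $W_0\to\fgl(V_1)$ is nil. By Jacobson's formula,
\[
\overline{x^p}\equiv\sigma\bar x\pmod{V_1}\qquad(x\in\fw),
\]
where $\sigma:V\to V/V_1$ is the $p$-semilinear map with $\sigma e_{ij}=e_{i,j+1}$ and $e_{i,n_i}=0$.

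Let $\Omega^r=\bigoplus_{|I|=r}\cO\,dx_I$. The cohomology of $\Omega$ is the exterior algebra on the classes of $\eta_i=x_i^{(p^{n_i}-1)}dx_i$ \cite[Proposition~1.9]{Sk19}. For $c_1,\dots,c_m\in\F$ put $u=\exp(\sum c_ix_i^{(p^{n_i})})$, an element of the completed divided power algebra. Then $du=u\sum c_i\eta_i$, so $u\Omega$ is a complex. The constant term of $\gamma\in u\Omega^r$ is denoted $\gamma(0)\in\bigwedge^rV_1^*$.

Let $\tilde\fw$ be the $p$-closure of $W$ acting on $u\Omega$. If $u=1$, then $\tilde\fw=\fw$. If $u\neq1$, then $\del_i^{p^{n_i}}$ acts as the scalar $c_i$, so $\tilde\fw=\fw\oplus\F z$ with $z$ acting as the identity, and
\begin{equation}\label{theta}
(x+az)^{[p]}=x^p+(a^p+\theta(\bar x))z,\qquad\theta\Big(\sum b_{ij}e_{ij}\Big)=\sum c_ib_{i,n_i-1}^p.
\end{equation}
By Cartan's formula $W$, and hence $\tilde\fw$, acts trivially on the cohomology. In particular, $u\Omega$ is acyclic if $u\neq1$.

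For $f\in\fm^2$ the divided powers $f^{(b)}$, $b\geq1$, lie in $\fm^2$. The substitution $x_i\mapsto x_i+f$ is an admissible automorphism $\varphi_{i,f}=\sum_bf^{(b)}\del_i^b$ of $\cO$. It preserves $W$, $\fw$ and $u\Omega$, and is trivial on $V$. Let $G$ be the group generated by all $\varphi_{i,f}$. Expanding both sides, one finds
\begin{equation}\label{homot}
\varphi_{i,f}\gamma-\gamma=dK\gamma+Kd\gamma,\qquad K\gamma=\sum_{b\geq1}f^{(b)}\del_i^{b-1}\iota_{\del_i}\gamma.
\end{equation}
For $m$ odd, $\omega\in\Omega^1$ is a \textit{contact form} if $\omega(0)\neq0$ and $d\omega(0)$ is nondegenerate on $\ker\omega(0)$. The next lemma is a version of the conjugacy results underlying Skryabin's classification of forms \cite{Sk19}.

\begin{lem}\label{orbit}
\begin{enumerate}[\upshape(i)]
\item Let $Q$ be a vector space and $\omega\in u\Omega^r\otimes Q$ a closed form such that $x\mapsto\iota_x\omega$ maps $W$ onto $u\Omega^{r-1}\otimes Q$. Then $G\omega=\omega+d(u\fm^2\Omega^{r-1}\otimes Q)$.
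\item For $r\geq2$, the space $d(u\fm^2\Omega^{r-1})$ consists of all exact $r$-forms with zero constant term.
\item If $\omega$ is a contact form, then the $G$-orbit of $\cO\omega$ consists of all $\cO\omega'$ with $\omega'(0)=\omega(0)$ and $d\omega'(0)=d\omega(0)$.
\end{enumerate}
\end{lem}
\begin{proof}
The \textit{order} of a form is the least degree of a divided power monomial in its coefficients. In (i) and (iii) the orbit lies in the stated set by \eqref{homot}.

(i) Let $\omega'=\omega+d\zeta$ with $\zeta\in u\fm^2\Omega^{r-1}\otimes Q$ of order $l\geq2$. Write $\zeta=\iota_x\omega$, where $x=\sum f_i\del_i$ and the $f_i\in\fm^2$ have order at least $l$. By \eqref{homot}, $\varphi=\varphi_{1,f_1}\cdots\varphi_{m,f_m}$ sends $\omega$ to $\omega'+d\zeta'$, with $\zeta'\in u\fm^2\Omega^{r-1}\otimes Q$ of order at least $2l-1>l$. Replace $\omega$ by $\varphi\omega$ and repeat.

(ii) Suppose $d\zeta(0)=0$. Modulo $u\fm^2\Omega$ we have $d(u\gamma)\equiv u\,d\gamma$, and $\zeta/u$ is a combination of forms $dx_I$, forms $y_{ij}dx_I$ with $j\geq1$, and a closed form whose coefficients are linear in the $x_i$. The last form has a quadratic primitive. For $a\in I$ and $I'=I\setminus\{a\}$ we have $dx_I=\pm d(x_adx_{I'})$ and $y_{ij}dx_I\equiv\pm d(y_{ij}x_adx_{I'})$. So $\zeta$ is exact modulo $u\fm^2\Omega$.

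(iii) By the proof of (ii), $\omega'-\omega=dg+\zeta$ with $g\in\fm^2$ and $\zeta\in\fm^2\Omega^1$, both of order at least some $l\geq2$. The map $(x,h)\mapsto(\omega(x),\iota_xd\omega+h\omega)$ is an $\cO$-linear bijection $W\oplus\cO\to\cO\oplus\Omega^1$. Let $(x,h)$ be the preimage of $(g,\zeta)$, and define $\varphi$ from $x$ as in (i). By \eqref{homot}, $\omega'-(1+h)\varphi\omega$ has the same shape as $\omega'-\omega$, with $l$ increased. Repeat.
\end{proof}

\subsection{}\label{2.3}
The simple Lie algebras of Cartan type are the last terms $S=X^{(\infty)}$ of the derived series of the following subalgebras $X\subseteq W$.
\begin{itemize}
\item Type W: $X=W$.
\item Types S and H: $X=\{x\in W\mid x\omega=0\}$, where $\omega\in u\Omega^r$ is closed and $\omega(0)$ is nondegenerate. Here $r=m\geq3$ in type S, while $r=2$ and $m$ is even in type H. We say that $\omega$ is of the \textit{first kind} if $u=1$, and of the \textit{second kind} otherwise.
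\item Type K: $X=\{x\in W\mid x\omega\in\cO\omega\}$, where $m\geq3$ and $\omega$ is a contact form.
\end{itemize}
We use the following results over $k$.
\begin{enumerate}[(C1)]
\item Every simple Lie algebra is classical or of Cartan type \cite{PS08}. See \cite[Ch.~6]{S04} for the description by forms and \cite[Corollary~1.16]{Sk19} for the normalisation of $u$.
\item $S+W_0=W$ and $X\subseteq S+W_1$. In type S, the algebra $S$ consists of all $x\in W$ with $\iota_x\omega$ exact \cite[Ch.~6]{S04}.
\item An isomorphism between two such algebras of the same type and with the same $m,\un$ is induced by an admissible automorphism of $\cO$. It takes one form to a multiple of the other, by a scalar in types S, H and by a unit in type K \cite{Sk87,Sk91}.
\item $\Der S$ is the normaliser of $S$ in $\fw$ \cite{Sk87,Sk91}.
\end{enumerate}

Let $S$ be defined over $\F$, with $S\otimes k$ of Cartan type. By (C3) its Frobenius map differs from the standard one by an admissible automorphism. These automorphisms form a connected group, so by Lang's theorem we may take the Frobenius map to be standard. Then the line $k\omega$ (the module $\cO\omega$ in type K) is Frobenius stable, and we may choose $u$ and $\omega$ over $\F$. Thus $S$ is one of the algebras listed above, formed over $\F$. By (C4), its $p$-closure $S_p$ in $\Der S$ is its $p$-closure in $\fw$.

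Put $\fg_\omega=\fw$ in type W, and let $\fg_\omega$ be the stabiliser of $\cO\omega$ in $\fw$ in type K. In types S and H, let $\fg_\omega$ be the annihilator of $\omega$ in $\tilde\fw$; we identify it with its isomorphic image in $\fw$. In each case $S$ and $S_p$ are ideals of $\fg_\omega$.

\begin{lem}\label{nilquot}
The quotient $\fg_\omega/S_p$ is nil.
\end{lem}
\begin{proof}
Work in $\tilde\fw$, with $u=1$ in types W and K. By (C2), $S_p+W_0$ contains $W\supseteq[\tilde\fw,\tilde\fw]$. It is therefore closed under $p$-th powers and equals $\tilde\fw$. Hence $\fg_\omega=S_p+(X\cap W_0)=S_p+(X\cap W_1)$, and $X\cap W_1$ is nil.
\end{proof}

\section{The sum over the Cartan subalgebras}
\subsection{}\label{3.1}
We begin with semilinear algebra; semilinear always means $p$-semilinear. A vector space $E$ with a semilinear bijection $\phi$ is a torus, and we write $\mu(\phi)$ for its M\"obius number.

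\begin{lem}\label{stein}
Let $E'\subseteq E$ with $\dim E'\geq2$, and let $\eta$ be an alternating form on $E'$, possibly zero, of degree $2$ or $\dim E'$. Let $A$ be the group of all $h\in\GL(E)$ such that $(h-1)E\subseteq E'$ and $h|_{E'}$ preserves $\eta$. Then $\sum_{h\in A}\mu(h\phi)=0$.
\end{lem}
\begin{proof}
The number $\mu(\phi)$ is the reduced Euler characteristic of the $\phi$-fixed part of the Tits building of $E$. By the Hopf trace formula it equals $(-1)^{\dim E}$ times the trace of $\phi$ on the rational Steinberg module $\St(E)$. So it suffices to show that $\St(E)^A=0$.

The fixed space of the unipotent subgroup $\Hom(E/E',E')$ is $\St(E')\otimes\St(E/E')$ \cite[Ch.~9]{DM91}, so we may assume $E=E'$. Applying the same fact to the radical of $\eta$, we reduce to the cases $A\supseteq\SL(E)$ and $A=\Sp(E)$, with $\dim E\geq2$. In the first case $\St(E)$ is irreducible and nontrivial on $\SL(E)$. In the second, the Steinberg character does not occur in the permutation character of $\GL(E)$ on the cosets of $\Sp(E)$ \cite{BKS90}.
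\end{proof}

A \textit{system} consists of spaces $V_1\subseteq V$, of dimensions $m$ and $N$, and a semilinear map $\sigma:V\to V/V_1$, such that no proper subspace $V'\supseteq V_1$ satisfies $\sigma V'\subseteq V'/V_1$. In particular $\sigma$ is surjective. The triple in \S\ref{2.2} is a system. A \textit{datum} is a subspace $E\subseteq V$ with a semilinear bijection $\phi:E\to E$ congruent to $\sigma$ modulo $V_1$. We always write $E_1=E\cap V_1$. For a semilinear function $\theta:V\to\F$, let $n_\theta(E,\phi)$ be the number of $\chi\in E^*$ with
\begin{equation}\label{chi}
\chi(\phi e)=\chi(e)^p+\theta(e)\qquad(e\in E).
\end{equation}
For a subspace $Y\subseteq V_1$ put
\[
P(Y)=\sum_{(E,\phi):\,E_1\subseteq Y}\mu(\phi)\,q^{-m\dim E}\,|V_1/Y|^{\dim E_1-1},
\]
and define $P_\theta(Y)$ in the same way with the extra factor $n_\theta(E,\phi)$. Part (i) below is related to the count of nilpotent completions of partial linear maps; compare \cite{R17}.

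\begin{lem}\label{system}
\begin{enumerate}[\upshape(i)]
\item $P(Y)=q^{-N}$ for all $Y$.
\item There are complex numbers $a$ and $a_\ell$, indexed by the lines $\ell\subseteq V_1$ and independent of $Y$, such that $P_\theta(Y)=a+\sum_{\ell\subseteq Y}a_\ell|V_1/Y|$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $N$. The case $V=0$ is trivial, so let $V\neq0$. Then $m\geq1$.

(i) Let $\Sigma(Z)$ be the sum of $\mu(\phi)q^{-m\dim E}$ over the data with $E_1=Z$. By Lemma~\ref{stein}, $\Sigma(Z)=0$ if $\dim Z\geq2$. Put $\pi=P(V_1)=\Sigma(0)+\sum_\ell\Sigma(\ell)$.

Let $0\neq Z\subseteq V_1$, and let $V_1'\subseteq V$ be the preimage of $\sigma Z$. Then $V_1'/Z\subseteq V/Z$ is a system with the induced map, and $\dim V_1'/Z=m-d$, where $d=\dim(Z\cap\ker\sigma)$. A datum with $E\cap Z=0$ projects to a datum of the new system, and each $j$-dimensional datum of the new system has $q^{dj}$ preimages. By induction, the data with $E\cap Z=0$ therefore contribute $q^{\dim Z-N}$ to $\pi$. Taking $Z=V_1$ and $Z=\ell$, we get
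\[
\Sigma(0)=q^{m-N},\qquad\pi-\Sigma(\ell)=q^{1-N}.
\]
A semilinear lift $\Phi:V\to V$ of $\sigma$ is bijective exactly when it maps $\ker\sigma$ bijectively to $V_1$. So a datum with $\dim E_1=i$ extends to $q^{m(N-\dim E)}\gamma_{m-i}$ bijective lifts, where $\gamma_j=\prod_{b=1}^j(1-q^{-b})$. For each bijective lift, the M\"obius numbers of its stable subspaces add up to zero. Hence $\gamma_m\Sigma(0)+\gamma_{m-1}\sum_\ell\Sigma(\ell)=0$. This gives $\pi=q^{-N}$ and $\Sigma(\ell)=-(q-1)q^{-N}$. Finally, $P(Y)=|Y|q^{-N}-(|Y|-1)q^{-N}$.

(ii) Let $\psi$ be a nontrivial additive character of $\F$ factoring through the trace to $\F_p$, so that $\psi(b^p)=\psi(b)$. Orthogonality of characters gives
\[
n_\theta(E,\phi)=\sum_{e\in E,\ \phi e=e}\psi(\theta(e)).
\]
The term $e=0$ contributes $P(Y)$. Fix $e\neq0$ with $\sigma e=e+V_1$, and consider the data with $e\in E$ and $\phi e=e$. Then $V/\F e$ is a system. By \eqref{crapo}, $\mu(\phi)$ equals $-\mu(\bar\phi)$ times the number of stable complements to $\F e$ in $E$, where $\bar\phi$ is the map induced on $E/\F e$.

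If $e\notin V_1$, these data correspond bijectively to the data of $V/\F e$, with the same $E_1$. Choose $\lambda\in V^*$ with $\lambda(e)=1$ and $\lambda(V_1)=0$. The stable complements are the kernels of $\lambda-\chi$, where $\chi$ solves \eqref{chi} on $E/\F e$ for $\theta'(v)=\lambda(\sigma v)-\lambda(v)^p$. So the contribution of $e$ is $-\psi(\theta(e))q^{-m}P_{\theta'}(Y)$, computed in $V/\F e$. It has the required form by induction.

If $e\in V_1$, then over each datum of $V/\F e$ there are $q^{\dim E-1}$ pairs consisting of a map $\phi$ and a stable complement, because the complement is arbitrary and determines $\phi$. By (i) for $V/\F e$, the contribution is $-\psi(\theta(e))q^{1-m-N}\,\one(e\in Y)\,|V_1/Y|$.
\end{proof}

\subsection{}\label{3.2}
We return to the notation of \S\ref{2.2}. A torus $\ft\subseteq\fd$ is called \textit{free} if $\ft\cap\fm\fd=0$. It then maps isomorphically onto a subspace $E\subseteq V$, and its $p$-map becomes a semilinear bijection $\phi$ of $E$. If $\ft\subseteq\fw$, then $(E,\phi)$ is a datum and $\ft\cap W$ maps onto $E_1$.

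We recall the normal form of a free torus, which goes back to Demushkin. Over $k$, choose a toral basis $h_1,\dots,h_j$ of $\ft$. The weights of the homogeneous units of $\cO$ form a group. If a toral element $h\in\ft$ is killed by this group, then $h(\cO)\subseteq\fm$, so $h=0$. Hence every weight occurs, and there are $u_a\in1+\fm$ with $h_bu_a=\delta_{ab}u_a$. It follows that $\cO=\cO^\ft[u_1,\dots,u_j]$. We can complete the $u_a-1$ to a system of coordinates by elements $z_b$ of $\fm'=\fm\cap\cO^\ft$, and then $h_a=u_a\,\del/\del u_a$. Two consequences descend to $\F$:
\begin{itemize}
\item $\fm'$ maps onto the annihilator of $E$ in $V^*$;
\item a free $\cO$-module with a compatible action of $\ft$ has a basis of invariant elements.
\end{itemize}

For closed K\"ahler forms we have the following formula, a consequence of Hochschild's identity $x^{p-1}(y^{p-1}xy)=y^{p-1}x^py-(xy)^p$. If $\eta=df+\sum a_{ij}y_{ij}^{p-1}dy_{ij}$ is annihilated by $x\in\fd$, then $\eta(x)$ is constant and
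\begin{equation}\label{cartier}
\eta(x^p)=\sum a_{ij}\,\bar x(y_{ij})^p.
\end{equation}

\begin{lem}\label{mass}
For every datum $(E,\phi)$, the sum of $\rho_\ft(\fw)$ over the free tori $\ft\subseteq\fw$ with this datum is $q^{-m\dim E}$.
\end{lem}
\begin{proof}
Put $j=\dim E$. We first count in $\fd$. Let $U$ be the connected unipotent group of automorphisms of $\cO$ that are trivial on $V$. By the normal form, the free tori of $\fd\otimes k$ with datum $(E,\phi)$ form one $U$-orbit. The stabiliser consists of the substitutions $u_a\mapsto u_a(1+f_a)$, $z_b\mapsto z_b+g_b$ with $f_a,g_b\in\fm'^2$, so it is connected. By Lang's theorem the orbit has $q^d$ rational points, where
\[
d=N(\dim\fm^2-\dim\fm'^2)=N(p^N-p^{N-j})-Nj.
\]
Since $\dim\fd^\ft=Np^{N-j}$, the sum of $\rho_\ft(\fd)$ over these tori is $q^{-Nj}$.

Now put $Q=V/V_1$ and consider the closed K\"ahler form
\[
\vartheta=\sum_{i}\sum_{1\leq l<n_i}(dy_{il}+y_{i,l-1}^{p-1}dy_{i,l-1})\otimes e_{il}
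\]
with values in $Q$. Its kernel is $W$, and $\vartheta(\del_i^{p^l})=e_{il}$. Hence $\fw$ is the annihilator of $\vartheta$ in $\fd$, and $\fd/\fw\cong B:=d(\cO\otimes Q)$. Apply Lemma~\ref{orbit}(i) to $\cO$ regarded as $\cO(N;\underline1)$. It shows that the members of $\cM=\vartheta+d(\fm^2\otimes Q)$ are conjugate under $U$. Note that $|\cM|=|B|\,q^{-N(N-m)}$.

Let $\ft\subseteq\fd$ be free with datum $(E,\phi)$. By semisimplicity it annihilates some $\vartheta'\in\vartheta+B$. By \eqref{cartier}, $\vartheta'(0)\circ\phi=\sigma$ on $E$, so $\vartheta'(0)$ and $\vartheta(0)$ agree on $E$. The constant terms of $B^\ft$ fill $\Hom(V/E,Q)$. So $\ft$ annihilates exactly $|B^\ft|\,q^{-(N-j)(N-m)}$ members of $\cM$, which is a proportion $\rho_\ft(B)q^{j(N-m)}$. Averaging over $\cM$ and using $\rho_\ft(\fw)=\rho_\ft(\fd)/\rho_\ft(B)$, we get $q^{-Nj}q^{j(N-m)}$.
\end{proof}

In what follows we write tori of $\fw$ as $\ft=\ft'\oplus\ft_0$, where $\ft'$ is free with datum $(E,\phi)$ and $\ft_0\subseteq W_0^{\ft'}$. The linear parts of $\ft_0$ form a torus $\fs\subseteq\fgl(V_1)$ which kills $E_1$.

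\begin{pro}\label{linear}
Let $F$ be a function on the tori of $\fw$ such that $F(\ft'\oplus\ft_0)$ depends only on $(\fs,E,\phi)$. Then $\sum_\ft\mu(\ft)\rho_\ft(\fw)F(\ft)$ equals
\begin{equation}\label{master}
\sum_{\fs\subseteq\fgl(V_1)}\mu(\fs)\rho_\fs(\fgl(V_1))\sum_{(E,\phi):\,E_1\subseteq V_1^\fs}\mu(\phi)\,q^{-m\dim E}\,|V_1/V_1^\fs|^{\dim E_1-1}F(\fs,E,\phi).
\end{equation}
\end{pro}
\begin{proof}
Use \eqref{split} with $\fb=W_0$. The space $W^{\ft'}$ maps onto $V_1$, and $\fw^{\ft'}$ maps onto $\fw/W$. Hence $\fw^{\ft'}/W_0^{\ft'}\cong V$, and
\[
\rho_\ft(\fw)=\rho_{\ft'}(\fw)\,\rho_{\ft_0}(W_0^{\ft'})\,\rho_\fs(V_1).
\]
The elements $fx$ with $f\in\fm'$ and $x\in W^{\ft'}$ show that $W_0^{\ft'}$ maps onto the annihilator $\mathfrak a$ of $E_1$ in $\fgl(V_1)$. The kernel is nil, and $\fgl(V_1)/\mathfrak a\cong\Hom(E_1,V_1)$. Now apply Lemmas~\ref{lift} and~\ref{mass}.
\end{proof}

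If $u\neq1$, the lifts of $\ft'$ to a torus of $\tilde\fw$ have the form $\{x+\chi(\bar x)z\}$. By \eqref{theta}, they correspond to the solutions $\chi$ of \eqref{chi}. If $u=1$, we put $\chi=0$.

\begin{lem}\label{jet}
Let $r\geq1$, and let $\ft'$ act on $u\Omega$ through the lift $\chi$. Then the forms $d\zeta(0)$, for $\ft'$-invariant $\zeta\in u\Omega^{r-1}$, are exactly the $r$-forms on $V_1$ whose restriction to $E_1\cap\ker\chi$ is zero.
\end{lem}
\begin{proof}
Choose an invariant generator $w$ of $u\cO$ with $w(0)=1$, and an invariant basis $\zeta_1,\dots,\zeta_m$ of $\Omega^1$. For $x,y\in\ft'\cap W$, Cartan's formula gives $d\zeta_i(x,y)=-y(\zeta_i(x))=0$. So $d\zeta_i(0)$ vanishes on $E_1$. Also $dw(0)=-\chi$ on $E_1$. The invariant forms are the sums of terms $fw\zeta_I$ with $f\in\cO^{\ft'}$, and $df(0)$ ranges over the annihilator of $E_1$. Hence the forms $d\zeta(0)$ fill the degree $r$ part of the ideal generated by this annihilator and $dw(0)$.
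\end{proof}

\subsection{}\label{3.3}
In this subsection $S$ is of Cartan type over $\F$, as in \S\ref{2.3}.

\begin{pro}\label{cartan}
Suppose that $\delta(\fk)=0$ for every non-nil restricted Lie algebra $\fk$ with $\dim\fk<\dim S$. Then $\delta(S_p)=0$.
\end{pro}
\begin{proof}
By Lemma~\ref{nilquot}, $\delta(S_p)=\delta(\fg_\omega)$. Let $\cM$ be the $G$-orbit of $\omega$, or of $\cO\omega$ in type K. Averaging over $\cM$, we get
\begin{equation}\label{average}
\delta(\fg_\omega)=\sum_{\ft\subseteq\fw}\mu(\ft)\rho_\ft(\fw)F(\ft),\qquad
F(\ft)=\frac1{|\cM|}\sum_{\omega'\in\cM,\ \ft\subseteq\fg_{\omega'}}\rho_\ft(\fw/\fg_{\omega'})^{-1}.
\end{equation}
In type W this holds with $F=1$, and we put $\fk=\fgl(V_1)$. For the other types we define a subalgebra $\fk\subseteq\fgl(V_1)$ below. Put
\[
F_0(\fs)=\one(\fs\subseteq\fk)\,\rho_\fs(\fgl(V_1)/\fk)^{-1}.
\]
We claim that Proposition~\ref{linear} applies to $F$, and that in \eqref{master} we may replace $F$ by $F_0$, or by $n_\theta F_0$ for forms of the second kind.

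In types S and H, let $B\subseteq u\Omega^r$ be the space of exact forms, and put $\Lambda=\bigwedge^rV_1^*$ and $\omega_0=\omega(0)$. The map $x\mapsto x\omega'$ identifies $\fw/\fg_{\omega'}$ with $B$ for the first kind, and $\tilde\fw/\fg_{\omega'}$ with $B$ for the second kind. By Lemma~\ref{orbit}, $\cM$ consists of the members of $\omega+B$ with constant term $\omega_0$. Thus $|\cM|=|B|/|\Lambda|$.

\smallskip
\textit{Types S and H, first kind.} Let $\fk$ be the annihilator of $\omega_0$, so that $\fgl(V_1)/\fk\cong\Lambda$. The class of $\omega$ is a fixed exterior polynomial in the classes of the $\eta_i$. The form $\eta_i$ is the restriction to $W$ of the K\"ahler form $-y^{p-1}dy$, where $y=y_{i,n_i-1}$. Replace each of these K\"ahler forms by a $\ft$-invariant cohomologous one and substitute in the polynomial. We obtain a $\ft$-invariant form $\omega^\ft\in\omega+B$. By \eqref{cartier},
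\[
\omega^\ft(0)(\phi v_1,\dots,\phi v_r)=\beta(v_1,\dots,v_r)\qquad(v_a\in\phi^{-1}E_1=E\cap\ker\sigma),
\]
where $\beta$ is a semilinear alternating form independent of $\ft$. By Lemma~\ref{jet} and the semisimplicity of $\ft_0$, the constant terms of $B^\ft$ fill $R=\{\eta\in\Lambda^\fs:\eta|_{E_1}=0\}$. Hence $F(\ft)=|\Lambda|/|R|$ if
\[
\fs\subseteq\fk\quad\text{and}\quad\omega_0(\phi v_1,\dots,\phi v_r)=\beta(v_1,\dots,v_r)\text{ on }E\cap\ker\sigma,
\]
and $F(\ft)=0$ otherwise. If $\dim E_1\leq1$, this is $F_0(\fs)$, because $r\geq2$. If $\dim E_1\geq2$, then $F$ is unchanged when $\phi$ is multiplied on the left by the group $A$ of Lemma~\ref{stein} for $E'=E_1$ and $\eta=\omega_0|_{E_1}$. So for each such $E$ and each $\fs$ the terms of \eqref{master} cancel. They also cancel with $F_0$ in place of $F$.

\smallskip
\textit{Types S and H, second kind.} Let $\fk$ be the stabiliser of the line $\F\omega_0$. Here $\omega+B=B$. If $\ft\subseteq\fg_{\omega'}$, then exactly one lift of $\ft$ to $\tilde\fw$ annihilates $\omega'$. In that case $\fs\subseteq\fk$, and the lift of $\ft_0$ is determined by the character $\kappa$ of $\fs$ on $\F\omega_0$. The lift of $\ft'$ is given by a solution $\chi$ of \eqref{chi}. Let $R_\chi$ be the space of forms of weight $\kappa$ in $\Lambda$ which vanish on $E_1\cap\ker\chi$. By Lemma~\ref{jet},
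\[
F(\ft)=\one(\fs\subseteq\fk)\sum_\chi\one(\omega_0\in R_\chi)\,|\Lambda|/|R_\chi|.
\]
If $\dim(E_1\cap\ker\chi)\leq1$, the term indexed by $\chi$ is $F_0(\fs)$. Otherwise fix $\fs,E,\chi$. The term does not depend on $\phi$, and the set of $\phi$ satisfying \eqref{chi} is stable under the group of Lemma~\ref{stein} for $E'=E_1\cap\ker\chi$ and $\eta=0$. So these terms cancel in \eqref{master}, and again they also cancel with $F_0$ in their place.

\smallskip
\textit{Type K.} Put $\xi=\omega(0)$ and $\varpi=d\omega(0)$. Let $\cY$ be the set of pairs $(c\xi,c\varpi+\eta\wedge\xi)$ with $c\in\F^\times$ and $\eta\in V_1^*$. By Lemma~\ref{orbit}(iii), $\cO\omega'\in\cM$ if and only if $(\omega'(0),d\omega'(0))\in\cY$. Let $\fk$ consist of all $a\in\fgl(V_1)$ with $a\xi=\kappa\xi$ and $a\varpi\in\kappa\varpi+V_1^*\wedge\xi$ for some scalar $\kappa=\kappa(a)$. The $\fk$-module $\fgl(V_1)/\fk$ has a filtration with factors $V_1^*/\F\xi$ and $\bigwedge^2(\ker\xi)^*$, both twisted by $-\kappa$.

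If $\fs\not\subseteq\fk$, then $F(\ft)=0$. Otherwise extend $\kappa$ from $\ft_0$ to $\ft$ by zero on $\ft'$. Every $\ft$-stable member of $\cM$ has exactly $|(\cO^\ft)^\times|$ generators in the weight space $\Omega^1_\kappa$. Also $\fw/\fg_{\omega'}\cong\Hom_\cO(\cO\omega',\Omega^1/\cO\omega')$, and this module has $|\Omega^1_\kappa|/|\cO^\ft|$ invariants. By Lemma~\ref{jet} and its proof, $\omega'\mapsto(\omega'(0),d\omega'(0))$ maps $\Omega^1_\kappa$ onto the space $R$ of all pairs of weight $\kappa$ whose second entry vanishes on $E_1$. So $F(\ft)$ is a constant multiple of $|\cY\cap R|/|R|$, which depends only on $\fs$ and $E_1$. For $\dim E_1\leq1$ this ratio is $(1-q^{-1})/|(\fgl(V_1)/\fk)^\fs|$. Since $F(0)=1$, we get $F=F_0$ there. The terms with $\dim E_1\geq2$ cancel by Lemma~\ref{stein}. This proves the claim.

\smallskip
Except for the second kind, \eqref{master} and Lemma~\ref{system}(i) now give
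\[
\delta(\fg_\omega)=\sum_{\fs\subseteq\fk}\mu(\fs)\rho_\fs(\fk)P(V_1^\fs)=q^{-N}\delta(\fk).
\]
For the second kind, let $\fk_\ell$ be the annihilator of a line $\ell$ in $\fk$. Then $\fk/\fk_\ell\cong V_1$, so Lemma~\ref{system}(ii) gives $\delta(\fg_\omega)=a\,\delta(\fk)+\sum_\ell a_\ell\,\delta(\fk_\ell)$. All the algebras $\fk$ and $\fk_\ell$ which occur are non-nil and have dimension at most $m^2<\dim S$. This completes the proof.
\end{proof}

To treat Lie algebras without a $p$-map, we need to know which tori have a nil centraliser in $S$.

\begin{pro}\label{block}
Let $\cB$ be the set of tori $\ft\subseteq S_p$ such that $S^\ft$ is nil. If $\ft\in\cB$, then $S^\ft=0$, and no nonzero nilpotent derivation of $S$ commutes with $\ft$. Moreover, $\sum_{\ft\in\cB}\mu(\ft)=0$.
\end{pro}
\begin{proof}
Let $\ft=\ft'\oplus\ft_0\in\cB$. We first show that $\omega$ is of the first kind and $E=V$. For this we extend scalars to $k$. The algebra $S^{\ft'}$ has no element $x$ of either of the following sorts:
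\begin{enumerate}[(a)]
\item $\bar x$ is a nonzero vector of $E$;
\item $x\in W_0$, and its linear part is non-nilpotent and commutes with $\fs$.
\end{enumerate}
Indeed, the $\ft_0$-invariant component of $x$ has the same property. In case (b) it is clearly not nilpotent. In case (a) it is $x'+x_0$ with $0\neq x'\in\ft'$ and $x_0\in W_0^{\ft'}$, so none of its iterated $p$-th powers lies in $W_0$.

Let $E_1^\circ\subseteq V_1^*$ be the annihilator of $E_1$. It has a basis consisting of the $df(0)$ for certain $\ft_0$-weight vectors $f\in\fm'$. In types S and H, let $w$ be a $\ft'$-invariant generator of $u\cO$ with $w(0)=1$.

\textit{Type W.} If $E_1\neq0$, then $\ft'\cap W$ gives (a). If $E_1=0$, then $W_0^{\ft'}$ maps onto $\fgl(V_1)$, which gives (b).

\textit{Type S.} By (C2), every $\zeta\in u\Omega^{m-2}$ defines $D_\zeta\in S$ by $\iota_{D_\zeta}\omega=d\zeta$. If $\dim E_1\leq m-2$, choose two weight vectors $f_1,f_2$ as above. Complete $df_1,df_2$ to a basis of $\Omega^1$ by $\ft'$-invariant $\ft_0$-weight vectors $\zeta_3,\dots,\zeta_m$. For $\zeta=wf_1f_2\,\zeta_3\wedge\dots\wedge\zeta_m$, the linear part of $D_\zeta$ is a nonzero multiple of $\mathrm{diag}(1,-1,0,\dots,0)$. This gives (b). Suppose $\dim E_1\geq m-1$ and $E_1\cap\ker\chi\neq V_1$. Then $\iota_v\omega_0$ vanishes on $E_1\cap\ker\chi$ for some nonzero $v\in E_1$, and Lemma~\ref{jet} gives (a). Hence $E_1\cap\ker\chi=V_1$. For the second kind this contradicts Lemma~\ref{jet}, because $\omega$ is exact and invariant.

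\textit{Types H and K.} In type H define $D_f\in X$, for $f\in u\cO$, by $\iota_{D_f}\omega=df$. In type K choose $\omega$ to be $\ft'$-invariant, put $w=1$, and define $D_f\in X$, for $f\in\cO$, by $\omega(D_f)=f$. In both cases $f\mapsto D_f$ is $\ft'$-equivariant, and
\[
D_{gw}=gD_w+\Pi(dg)\qquad(g\in\cO)
\]
for a skew $\cO$-linear map $\Pi:\Omega^1\to W$. Its constant term $\Pi_0:V_1^*\to V_1$ is $\fs$-semi-invariant, with image $V_1$ in type H and $\ker\omega(0)$ in type K. For a unit $g$, the Leibniz rule for the Poisson or contact bracket gives
\begin{equation}\label{bracket}
[D_{gf},D_{g^{-1}f}]=\pm2D_{hf},\qquad h=D_f(g)/g.
\end{equation}
Since $[S_p,X]\subseteq S$, all nonzero $\ft'$-weight spaces of $X$ lie in $S$. So if $f$ is invariant and $g$ has nonzero weight, then $D_{hf}\in S^{\ft'}$.

Suppose $E_1^\circ$ is not isotropic for $\Pi_0$. Choose weight vectors $f_1,f_2\in\fm'$ whose differentials pair nontrivially. The linear parts of $D_{wf_1^2},D_{wf_1f_2},D_{wf_2^2}$ span a copy of $\mathfrak{sl}_2$. As $X/S$ is solvable, they are also linear parts of elements of $S^{\ft'}\cap W_0$. The middle one is an $\fs$-weight vector whose square has nonzero trace, so it has weight zero. This gives (b).

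Therefore $\Pi_0(E_1^\circ)\subseteq E_1$. If $v=\Pi_0(df_1(0))\neq0$ for some $f_1\in\fm'$, take $f=wf_1$, and choose a homogeneous unit $g$ with $dg(0)(v)\neq0$. Then \eqref{bracket} gives (a). Thus $\Pi_0(E_1^\circ)=0$. In type K this means $E_1\supseteq\ker\omega(0)$, which is impossible since $d\omega(0)$ vanishes on $E_1$ by Lemma~\ref{jet}. In type H it means $E_1=V_1$.

In the remaining cases $E_1=V_1$. Then $E=V$ by the definition of a system, so $\cO^{\ft'}=k$, $\ft_0=0$ and $\fw^\ft=\ft$. In type H of the second kind, $D_w$ is then a nonzero element of $\ft$, and \eqref{bracket} with $f=w$ shows that it lies in $S$. This is impossible. So $\omega$ is of the first kind and $E=V$.

Conversely, let $\omega$ be of the first kind, and let $\ft\subseteq\fg_\omega$ be free with $E=V$. Then $\ft\subseteq S_p$ by Lemma~\ref{nilquot}. For $x\in S^\ft$ the form $\iota_x\omega$ is exact and invariant, so $\bar x=0$ by Lemma~\ref{jet}. Since $\fw^\ft=\ft$, we get $S^\ft=0$. By (C4), every derivation of $S$ commuting with $\ft$ lies in $\ft$.

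Thus $\cB$ is empty, or it is the set of free tori of $\fg_\omega$ with $E=V$. In the second case $\rho_\ft(\fg_\omega)=|S|^{-1}$ on $\cB$. As $G$ is trivial on $V$, the averaging \eqref{average} applies to these tori separately. So $|S|^{-1}\sum_\cB\mu(\ft)$ is the part of \eqref{master} with $E=V$. Here $\dim E_1=m\geq2$, and we saw in the proof of Proposition~\ref{cartan} that this part is zero.
\end{proof}

\subsection{}\label{3.4}
We can now deal with all restricted Lie algebras.

\begin{thm}\label{restr}
Every restricted Lie algebra $\fg$ satisfies
\[
\sum_\fh|\fh|=|\fg|,\qquad\sum_\fh|\cN(\fh)|=|\cN(\fg)|,\qquad\delta(\fg)=\one(\fg\text{ is nil}).
\]
\end{thm}
\begin{proof}
Put $D_1(\fg)=|\fg|-\sum|\fh|$ and $D_2(\fg)=|\cN(\fg)|-\sum|\cN(\fh)|$. The Cartan subalgebras of $\fg^\ft$ are those of $\fg$ which contain $\ft$. So the Jordan decomposition and the definition of $\mu$ give
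\begin{equation}\label{defects}
D_1(\fg)=\sum_{s\text{ semisimple}}D_2(\fg^s),\qquad
|\fg|\big(\delta(\fg)-\one(\fg\text{ is nil})\big)=\sum_\ft\mu(\ft)D_1(\fg^\ft).
\end{equation}
It therefore suffices to prove $D_1=D_2=0$. Let $\fg$ be a counterexample of least order, over any finite field of characteristic $p$.

If $\fz$ is a central torus, then $D_1(\fg)=|\fz|D_1(\fg/\fz)$ and $D_2(\fg)=D_2(\fg/\fz)$. Hence $D_1$ and $D_2$ vanish on $\fg^\ft$ for every $\ft\neq0$. By \eqref{defects}, and since $\fg$ is clearly not nilpotent,
\[
D_1(\fg)=D_2(\fg)=|\fg|\,\delta(\fg)\neq0.
\]

Suppose $J$ is a proper nonzero restricted ideal, and put $\bar\fg=\fg/J$. Since taking invariants of a torus is exact, Cartan subalgebras of $\fg$ map onto Cartan subalgebras $\bar\fh$ of $\bar\fg$. Those lying over $\bar\fh$ are the Cartan subalgebras of the preimage of $\bar\fh$. If $\bar\fg$ is not nilpotent, these preimages are proper, and $\sum|\fh|=\sum|\bar\fh||J|=|\fg|$ by minimality. If $\bar\fg$ is nil, then $\delta(\fg)=\delta(J)=0$. If $\bar\fg$ is nilpotent but not nil, fix a nonzero semisimple $\bar s\in\bar\fg$ and count the $x\in\fg$ such that $x_s$ maps to $\bar s$. As $D_2(\fg^s)=0$ for $s\neq0$, we get
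\[
|J||\cN(\bar\fg)|=\sum_{s\mapsto\bar s}|\cN(\fg^s)|=\sum_{s\mapsto\bar s}\ \sum_{\fh\ni s}|\cN(\fh)|=\sum_\fh|\fh\cap J||\cN(\bar\fg)|.
\]
Each $\fh$ maps onto $\bar\fg$, so $D_1(\fg)=0$. All three cases are contradictory.

Thus $\fg$ has no proper nonzero restricted ideals, and it is the $p$-closure of a minimal ideal $S$. Every ideal of $S$ is stable under $S_p=\fg$, so $S$ is simple and $\fg\subseteq\Der S$. The algebra $\fg$ is a vector space over the centroid of $S$, and neither $D_1$ nor $\delta$ depends on the ground field. So we may assume that $S$ is absolutely simple. By Proposition~\ref{cartan} it is not of Cartan type.

Hence $S\otimes k$ is classical and $\fg=S$. The group $H=\Aut(S\otimes k)^\circ$ is a simple adjoint group defined over $\F$, and $S\otimes k$ is the derived algebra of $\Lie H$. Every torus of $\Lie H$ lies in $\Lie T$ for a maximal torus $T$ of $H$ \cite{H67}. No root vanishes on $(S\otimes k)\cap\Lie T$, so $T\mapsto(S\otimes k)\cap\Lie T$ is a bijection from the maximal tori of $H$ to the Cartan subalgebras of $S\otimes k$. If $H$ has $d$ roots, then Steinberg's theorem \cite[\S14]{St68} gives $q^d$ Cartan subalgebras of $S$, each of codimension $d$. So $D_1(\fg)=0$, a contradiction.
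\end{proof}

\begin{proof}[Proof of Theorem~\ref{nil}]
The first formula is part of Theorem~\ref{restr}. If $\fh$ is the centraliser of the maximal torus $\ft$, then $|\cN(\fh)|=|\fh|/|\ft|$ and $\dim\ft\leq r$. Together with $\sum|\fh|=|\fg|$, this gives the inequality and the criterion for equality.

Now let $\fw=W(1;n)_p$, so that $\dim\fw-n=p^n-1$. We must compute $\sum\rho_\ft(\fw)q^{n-\dim\ft}$ over the maximal tori. A free torus is maximal exactly when $E=V$: otherwise $E_1=0$ and $W_0^\ft$ is not nil. There are $q^n-q^{n-1}$ data with $E=V$, so by Lemma~\ref{mass} these tori contribute $1-q^{-1}$.

Every other maximal torus contains a unique nonzero torus $\ft_0\subseteq W_0$. The space $V^{\ft_0}$ is a complement to $V_1$, with a basis $e_j+b_je_0$, $1\leq j<n$, where $e_j=e_{1j}$. By Lemma~\ref{lift} for $W_0\to\Hom(V,V_1)$, each $(b_j)\in\F^{n-1}$ occurs with total weight $\sum\rho_{\ft_0}(\fw)=q^{-n}$. The restricted ideal $W^{\ft_0}\subseteq W_0$ of $\fw^{\ft_0}$ is nil modulo $\ft_0$. The quotient by it is abelian, with $p$-map $e_j\mapsto e_{j+1}+b_j^pe_1$, where $e_n=0$. So the maximal tori containing $\ft_0$ have dimension $n-\nu$, where $\nu$ is the number of consecutive zeros at the end of $(b_1,\dots,b_{n-1})$. By Theorem~\ref{restr} for $\fw^{\ft_0}$, their total weight is $\rho_{\ft_0}(\fw)$. The mean value of $q^\nu$ is $1+(n-1)(1-q^{-1})$. Hence the required sum is $1+(n-1)(q-1)q^{-2}$.
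\end{proof}

\subsection{}\label{3.5}
We now remove the $p$-map. Let $\fg$ be restricted, and let $\fL$ be an ideal of $\fg$ which need not be closed under $p$-th powers. Put
\[
\varepsilon(\fg,\fL)=\sum_{\ft\subseteq\fg}\mu(\ft)\rho_\ft(\fg)\,\one(\fL^\ft\text{ is nil}).
\]

\begin{lem}\label{nonnil}
If $J$ is a non-nil restricted ideal of $\fg$, then $J^\ft$ is non-nil for every torus $\ft\subseteq\fg$.
\end{lem}
\begin{proof}
We may assume $\ft\cap J=0$. By induction along a composition series we may assume that $\ft$ is nonzero with no proper nonzero subtori, and that $\fg=J+\ft$. By \eqref{split} and Theorem~\ref{restr},
\[
0=\delta(\fg)=\delta(J)-\sum_{\ft'}\rho_{\ft'}(\fg)\delta(J^{\ft'})=-\sum_{\ft'}\rho_{\ft'}(\fg)\,\one(J^{\ft'}\text{ is nil}),
\]
where $\ft'$ runs over the tori complementary to $J$. So every term is zero.
\end{proof}

\begin{pro}\label{eps}
For every ideal $\fL$ of $\fg$ we have $\varepsilon(\fg,\fL)=\one(\fg\text{ is nil})$.
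\end{pro}
\begin{proof}
If $\fL$ is nil, this is Theorem~\ref{restr}. Take a counterexample with $|\fg|$ least. Then $\fL$ is not nil and $\varepsilon(\fg,\fL)\neq0$.

By Lemma~\ref{lift}, $\varepsilon$ is unchanged when we factor out a nil restricted ideal. If $\fz$ is a nonzero central torus, then $\rho_\ft(\fg)$ and $\fL^\ft$ depend only on $\ft+\fz$, so $\varepsilon=0$ by Weisner's theorem. Hence $\fg$ has no nonzero nil restricted ideals and has zero centre. The $p$-th powers of the elements of an abelian ideal are central, so $\fg$ has no nonzero abelian ideals either. Let $I\subseteq\fL$ be a minimal ideal of $\fg$, and put $J=I_p$.

Suppose $\fg/J$ is not nil, and apply \eqref{split} with $\fb=J$. Fix $\ft'$ with $\ft'\cap J=0$. For $\ft_0\subseteq J^{\ft'}$, the algebras $\fL^{\ft'+\ft_0}$ and $\fL^{\ft'}$ have the same image in $\fg/J$. If this image is not nil, then the inner sum is zero. If it is nil, put $\fg'=(\fL^{\ft'})_p+J^{\ft'}$. Then $\fg'\neq\fg$, all tori of $\fg'$ lie in $J^{\ft'}$, and the inner sum is $\rho_{\ft'}(\fg)\,\varepsilon(\fg',\fL^{\ft'})$. This is zero by minimality and Lemma~\ref{nonnil}. So $\varepsilon(\fg,\fL)=0$, a contradiction.

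Thus $\fg/J$ is nil, and all tori lie in $J$. Then $\varepsilon(\fg,\fL)=\varepsilon(\fL_p,\fL)$, so $\fg=\fL_p$. The centraliser of $I$ meets $J$ trivially, so it is a nil ideal and hence zero.

By Block's theorem \cite{Bl69}, $I\cong S\otimes_{\F'}Z$. Here $S$ is absolutely simple over a finite field $\F'\supseteq\F$, and the centroid $Z$ of $I$ is a truncated polynomial algebra over $\F'$ in some number $d\geq0$ of variables. Let $\fm_Z$ be its maximal ideal. The algebra $J$ acts $Z$-linearly on $I$, and its image in $\Der(I/\fm_ZI)$ is $S_p$.

Suppose $\fL^\ft$ is nil. Then $S^\ft$ is nil, so $S$ is not classical, as otherwise $S=S_p$ would contain the image of $\ft$. By Proposition~\ref{block}, $S^\ft=0$, and hence $I^\ft=0$. Since $[J,\fg]\subseteq I$, we get $\rho_\ft(\fg)=|I|^{-1}$, and $C=\fL^\ft$ is a nil subalgebra complementary to $I$ in $\fL$. Conversely, if a torus $\ft$ centralises such a complement $C$ and $I^\ft=0$, then $\fL^\ft=C$. Therefore
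\begin{equation}\label{compl}
|I|\,\varepsilon(\fg,\fL)=\sum_C\ \sum_{\ft\subseteq J^C,\ I^\ft=0}\mu(\ft).
\end{equation}

Fix $C$ for which the inner sum contains a torus $\ft$. Note that $\fg=C_p+J$. Let $\fc$ be the $\F'$-span of $C_p$ in $\Der I$, and let $\fc_0$ be the stabiliser of $\fm_Z$ in $\fc$. Then $\dim\fc/\fc_0\leq d$. Consider the natural map to the coinduced module,
\[
I\longrightarrow\Hom_{u(\fc_0)}(u(\fc),S),
\]
where $u(\cdot)$ denotes the restricted enveloping algebra. Its kernel is a $\fc$-stable ideal of $I$ contained in $\fm_ZI$. It is thus an ideal of $\fg$, and so it is zero. Comparing dimensions, we see that the map is bijective. Hence $I^C$ maps isomorphically onto $S^{\fc_0}$. But $\fc_0$ acts on $S$ by nilpotent derivations commuting with $\ft$, so it acts trivially by Proposition~\ref{block}. Thus $I^C\cong S$ and $I=ZI^C$.

It follows that $J^C\to S_p$ is an isomorphism. It is onto because $J^C\supseteq(I^C)_p$, and an element of its kernel kills $I^C$ and hence $I$. So the inner sum in \eqref{compl} is the sum of $\mu(\ft)$ over the tori $\ft\subseteq S_p$ with $S^\ft=0$. By \S\ref{2.1} it may be computed over $\F'$, and it vanishes by Proposition~\ref{block}. This contradiction completes the proof.
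\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\fg$ be a finite dimensional $p$-envelope of $\fL$. Then $[\fg,\fg]\subseteq\fL$, so $\rho_\ft(\fL)=\rho_\ft(\fg)$ for every torus $\ft\subseteq\fg$.

Call $\ft$ \textit{special} if it is the restricted subalgebra generated by $\{x_s\mid x\in\fL^\ft\}$. In that case $\fL^\ft$ is nilpotent by Engel's theorem and equals its own Fitting null component, so it is a Cartan subalgebra. Conversely, the semisimple parts of the elements of a Cartan subalgebra $\fh$ generate a torus $\ft$, and $\fL^\ft$ is the Fitting null component of $\fh$, which is $\fh$. So $\ft\mapsto\fL^\ft$ is a bijection from the special tori to the Cartan subalgebras of $\fL$.

By M\"obius inversion,
\[
\one(\ft\text{ is special})=\sum_{\ft'\subseteq\ft}\mu(\ft/\ft')\,\one(x_s\in\ft'\text{ for all }x\in\fL^\ft).
\]
The tori containing $\ft'$ correspond to the tori of $\fg^{\ft'}/\ft'$, and $x_s\in\ft'$ says that $x$ is nilpotent in this quotient. Let $\fL(\ft')$ be the image of $\fL^{\ft'}$ there. By Proposition~\ref{eps} and Theorem~\ref{restr},
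\[
\sum_\fh\frac{|\fh|}{|\fL|}=\sum_{\ft\text{ special}}\rho_\ft(\fg)=\sum_{\ft'}\rho_{\ft'}(\fg)\,\varepsilon\big(\fg^{\ft'}/\ft',\fL(\ft')\big)=\sum_{\ft'\text{ maximal}}\rho_{\ft'}(\fg)=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mob}]
Here $\mu$ refers to the lattice of subalgebras. The number of $n$-tuples generating $\fL$ is $\sum_K\mu(K,\fL)|K|^n$. So the second assertion follows from the first, and for $n=1$ the sum is zero. Applying Theorem~\ref{main} to every subalgebra $K$, we get
\[
0=\sum_{\fh\text{ nilpotent}}|\fh|\sum_{K\supseteq\fh}\mu(K,\fL)\,\one(N_K(\fh)=\fh).
\]
The indicator equals $\sum\mu(\fh,M)$, summed over the subalgebras $M$ between $\fh$ and $K\cap N_\fL(\fh)$. After summation over $K$ only $M=\fL$ survives. Hence $\sum|\fh|\,\mu(0,\fL/\fh)=0$, where $\fh$ runs over the nilpotent ideals of $\fL$. The quotients $\fL/\fh$ are not solvable, so the terms with $\fh\neq0$ vanish by induction on the dimension. Therefore $\mu(0,\fL)=0$.
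\end{proof}

\begin{thebibliography}{99}
\bibitem{BKS90}
E.~Bannai, N.~Kawanaka and S.-Y.~Song, \emph{The character table of the Hecke algebra $\mathcal H(GL_{2n}(\F_q),Sp_{2n}(\F_q))$}, J. Algebra 129 (1990), 320--366.

\bibitem{B67}
D.~W.~Barnes, \emph{On Cartan subalgebras of Lie algebras}, Math. Z. 101 (1967), 350--355.

\bibitem{Bl69}
R.~E.~Block, \emph{Determination of the differentiably simple rings with a minimal ideal}, Ann. of Math. 90 (1969), 433--459.

\bibitem{C17}
C.~Chen, \emph{The nilpotent variety of $W(1;n)_p$ is irreducible}, arXiv:1707.02881.

\bibitem{Cr66}
H.~Crapo, \emph{The M\"obius function of a lattice}, J. Combin. Theory 1 (1966), 126--131.

\bibitem{DM91}
F.~Digne and J.~Michel, \emph{Representations of Finite Groups of Lie Type}, Cambridge University Press, 1991.

\bibitem{FH58}
N.~J.~Fine and I.~N.~Herstein, \emph{The probability that a matrix be nilpotent}, Illinois J. Math. 2 (1958), 499--504.

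\bibitem{H67}
J.~E.~Humphreys, \emph{Algebraic groups and modular Lie algebras}, Mem. Amer. Math. Soc. 71 (1967).

\bibitem{JM92}
S.~Jackowski and J.~McClure, \emph{Homotopy decomposition of classifying spaces via elementary abelian subgroups}, Topology 31 (1992), 113--132.

\bibitem{P90}
A.~Premet, \emph{Regular Cartan subalgebras and nilpotent elements in restricted Lie algebras}, Math. USSR Sbornik 66 (1990), 555--570.

\bibitem{P03}
A.~Premet, \emph{Nilpotent commuting varieties of reductive Lie algebras}, Invent. Math. 154 (2003), 653--683.

\bibitem{PS08}
A.~Premet and H.~Strade, \emph{Simple Lie algebras of small characteristic VI. Completion of the classification}, J. Algebra 320 (2008), 3559--3604.

\bibitem{R17}
S.~Ram, \emph{The number of linear transformations defined on a subspace with given invariant factors}, Linear Algebra Appl. 532 (2017), 146--161.

\bibitem{Sk87}
S.~Skryabin, \emph{Isomorphisms and derivations of modular Lie algebras of Cartan type}, Russian Math. Surveys 42 (1987), no.~6, 245--246.

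\bibitem{Sk91}
S.~Skryabin, \emph{Modular Lie algebras of Cartan type over algebraically non-closed fields}, I, Comm. Algebra 19 (1991), 1629--1741; II, Comm. Algebra 23 (1995), 1403--1453.

\bibitem{Sk14}
S.~Skryabin, \emph{Nilpotent elements in the Jacobson--Witt algebra over a finite field}, Transform. Groups 19 (2014), 927--940.

\bibitem{Sk19}
S.~Skryabin, \emph{The normal shapes of the symplectic and contact forms over algebras of divided powers}, arXiv:1906.11496.

\bibitem{Sp80}
T.~A.~Springer, \emph{The Steinberg function of a finite Lie algebra}, Invent. Math. 58 (1980), 211--215.

\bibitem{St68}
R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).

\bibitem{S04}
H.~Strade, \emph{Simple Lie Algebras over Fields of Positive Characteristic, Vol.~1. Structure Theory}, 2nd edition, De Gruyter, Berlin, 2017.

\bibitem{SF88}
H.~Strade and R.~Farnsteiner, \emph{Modular Lie Algebras and their Representations}, Marcel Dekker, New York, 1988.

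\bibitem{W87}
P.~J.~Webb, \emph{A local method in group cohomology}, Comment. Math. Helv. 62 (1987), 135--167.
\end{thebibliography}
\end{document}
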